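# The Scalar Penguin Amplitude in Charmless Two-Body B Decays beyond the Wandzura–Wilczek Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $(S+P)(S-P)$ penguin amplitude $a_6$ for $B$ decays into two pseudoscalar mesons at order $\alpha_s$, keeping the full twist-3 structure of the emitted meson. Existing results omit its quark–antiquark–gluon state and the strange quark mass terms of the same order. We obtain all the missing vertex, penguin and spectator kernels in closed form. They are infrared finite and their convolutions converge, also for asymmetric distribution amplitudes. The three-particle kernel of the chromomagnetic operator vanishes, while the spectator term, which is zero in the usual approximation, does not. For typical pion parameters the new terms change $a_6$ by about 1% and the difference $a_6^u-a_6^c$, which enters direct $CP$ asymmetries, by about 10%.

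**PACS numbers:** 13.25.Hw, 12.38.Bx

## I. INTRODUCTION

More than half of the calculable QCD penguin amplitude in $B\to\pi K$ and $B\to\pi\pi$ comes from current products of the form $(S+P)(S-P)$. They are formally suppressed by $1/m_b$, but are multiplied by the large scale $\mu_P=m_P^2/(m_s+m_q)$ of the emitted meson $P=(s\bar q)$.

Du, Yang and Zhu [1] estimated the ratio of the factorized $(S+P)(S-P)$ and $(V-A)(V-A)$ matrix elements by one-gluon exchange, in order to avoid the then poorly known quark masses. Their small value rests on a wave function in which $m_P$ takes the place of $\mu_P$. Ward identities fix the ratio to be $-\mu_P/m_b$, and the masses are now known from lattice QCD [2]. The remaining task is therefore the nonfactorizable correction, which is contained in the coefficient $a_6$ of QCD factorization [3,4].

The leading-power coefficient $a_4$ is known at order $\alpha_s^2$ [5,6]. The order $\alpha_s$ result for $a_6$ [3,4], by contrast, is incomplete. It uses the Wandzura–Wilczek (WW) approximation, which drops the $q\bar qg$ distribution amplitude of $P$. This amplitude has the same twist as the terms that are kept, and the equations of motion tie them together [7,8]. Inserting realistic two-particle amplitudes alone is thus inconsistent. Indeed, Ref. [9] found uncancelled infrared divergences for asymmetric ones.

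Jain, Rothstein and Stewart [10] organized the chirally enhanced terms in soft-collinear effective theory, using operators without the additional gluon of $P$. Three-particle terms have been studied at tree level by Yeh [11] and, for charmed final states, by Meiser, van Dyk and Virto [12]. Soft gluons from the charm loop were estimated with sum rules in Ref. [13]. To our knowledge the order $\alpha_s$ three-particle kernels of $a_6$ have not been calculated.

Here we derive these kernels, together with those linear in $m_s$, for all current-current, QCD penguin and chromomagnetic operators. Section II sets up the framework. Section III contains the derivation and the result, Eq. (32). Section IV discusses the effect on branching ratios and $CP$ asymmetries, and Section V concludes.

## II. CALCULATIONAL FRAMEWORK

We use the Hamiltonian and the NDR scheme of Refs. [3,4],

$$
{\cal H}_{eff}=\frac{G_F}{\sqrt2}\sum_{j=u,c}V_j\Big[C_1Q_1^j+C_2Q_2^j+\sum_{k=3}^6C_kQ_k+C_{8g}Q_{8g}\Big],\qquad V_j=V_{jb}V_{js}^* . \tag{1}
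$$

Here $Q_1^j=(\bar jb)_{V-A}(\bar sj)_{V-A}$ and $Q_{3,5}=(\bar sb)_{V-A}\sum_f(\bar ff)_{V\mp A}$. The operators $Q_{2,4,6}$ are their color-rearranged partners. We absorb $g$ into the gluon field, so that $iD=i\partial+A$ and

$$
Q_{8g}=-\frac1{4\pi^2}\big(m_b\,\bar s_L\,\sigma\!\cdot\! G\,b_R+m_s\,\bar s_R\,\sigma\!\cdot\! G\,b_L\big),\qquad C_{8g}^{eff}=C_{8g}+C_5 .
$$

With $N$ colors we write

$$
C_X=C_F-\frac N2=-\frac1{2N},\qquad c_+=C_FC_5+\frac{C_6}2,\qquad c_-=C_XC_5+\frac{C_6}2 . \tag{2}
$$

Let $P'$ be the meson that absorbs the spectator and $F$ the $B\to P'$ form factor at zero momentum transfer. The penguin emission amplitude is proportional to $f_PF\sum_jV_j(a_4^j+r_\chi a_6^j)$, with $r_\chi=2\mu_P/m_b$. The term $r_\chi a_6^j$ is the part in which the quark $q$ entering $P'$ is right-handed. We take $q=u,d$ massless and work to first order in $m_s$. For $b\to d$ transitions one replaces $s$ by $d$.

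We calculate the form-factor term and the spectator term at order $\alpha_s$. As usual, the latter uses the valence state of the $B$ meson and the twist-2 amplitude of $P'$. Weak annihilation, soft gluons absorbed by $P$, and power corrections to $a_4$ involve other hadronic matrix elements and are not treated.

Set $m_b=1$, and let $p$ and $r$ be the light-like momenta of $P$ and $P'$. A hat denotes contraction with $\gamma^\mu$, and $\bar u=1-u$. The definitions of Ref. [8] give

$$
\langle P|\bar s_Lq_R|0\rangle=-\tfrac i2f_P\mu_P,\quad
\langle P|\bar s_R\hat rq_R|0\rangle=-\tfrac i4f_P,\quad
\langle P|\bar s_L\sigma^{\mu\nu}r_\mu r^\alpha G_{\alpha\nu}q_R|0\rangle=\tfrac i4f_{3P}. \tag{3}
$$

The light-ray versions of these operators define the normalized distributions $\phi_p(u)$, $\phi(u)$ and $\Phi_3(x,y,w)$. Here $u$ and $x$ refer to the quark, $y$ to the antiquark and $w$ to the gluon. We introduce

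$$
\eta=\frac{f_{3P}}{f_P\mu_P},\qquad \rho=\frac{m_s}{\mu_P},\qquad d\nu=dx\,dy\,dw\,\delta(1-x-y-w)\,\frac{\Phi_3}{w}. \tag{4}
$$

The WW approximation is $\eta=\rho=0$, $\phi_p=1$. In general $\phi_p$ is determined by $\phi$ and $\Phi_3$. For $\phi=6u\bar u$ and to next-to-leading conformal spin [8],

$$
\begin{aligned}
\Phi_3&=360\,xyw^2\big[1+\lambda_3(x-y)+\tfrac12\omega_3(7w-3)\big],\\
\phi_p&=1+\eta\,(30P_2+10\lambda_3P_3-3\omega_3P_4)+\rho\,(3+3\ln u-\tfrac32P_1),
\end{aligned} \tag{5}
$$

where $P_n=P_n(2u-1)$ are Legendre polynomials. The derivation below does not assume these forms.

## III. BACKGROUND-FIELD METHOD

We use the standard collinear expansion [14], evaluating the weak operators on solutions of the field equations.

### A. Parton states

Choose two-component spinors with $\langle pr\rangle=[rp]=1$, angle kets being right-handed. Define transverse vectors $e,\bar e$ by

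$$
\hat e=|r\rangle[p|+|p]\langle r|,\qquad \hat{\bar e}=|p\rangle[r|+|r]\langle p|,\qquad 2p\cdot r=-2e\cdot\bar e=1 .
$$

For any vector $l$ put $l_a=2a\cdot l$ and $l_\perp^2=l_el_{\bar e}$. In the form-factor term, $b_L=|p]$, $b_R=|r\rangle$, and the recoiling quark is $\bar q_R=[r|$. We divide all amplitudes by 8. Then $Q_6$ at tree level gives $\langle\lambda_1\lambda_2\rangle$ when the fields creating $P$ are $\bar s_L=\langle\lambda_1|$ and $q_R=|\lambda_2\rangle$.

The antiquark has negative helicity. Exactly three configurations of zero total helicity therefore occur at twist 3.

**(a) Relative transverse momentum.** The momenta are $up+ke$ and $\bar up-ke$, and

$$
\bar s_L=\langle p|+\frac ku\langle r|,\qquad q_R=|p\rangle-\frac k{\bar u}|r\rangle . \tag{6}
$$

**(b) A helicity flip of the $s$ quark.** Here $\bar s_R=[p|$, $\bar s_L=-(m_s/u)\langle r|$ and $q_R=|p\rangle$.

**(c) A collinear gluon.** The momenta are $xp,yp,wp$, and the gluon is the plane wave $A_\mu=e_\mu T^a$, in the gauge $r\cdot A=0$. To first order in $A$ the Dirac equation is solved by

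$$
\bar s_L=\langle p|+\frac{\langle r|T^a}{\bar y},\qquad q_R=|p\rangle-\frac{T^a|r\rangle}{\bar x},\qquad \bar q_R=[r|+[p|T^a, \tag{7}
$$

with $b$ unchanged. The large components of $\bar s_L$ and $q_R$ are not modified. The collinear pole terms, which belong to (a), are thus absent. We project this state on a color singlet with $T^a/(NC_F)$.

### B. Elimination of the transverse momentum

For any weak operator, write the amplitude of (a) as $-k\,t(u)/(u\bar u)$, and call those of (b) and (c) $A_m$ and $A_3$. Compare it with the light-ray operator $\bar s_Lq_R$ weighted by the same function $t(u)$. That operator has the same amplitude (a). Its amplitudes (b) and (c) are $m_st(u)/u$ and $-t(\bar y)/\bar y-t(x)/\bar x$. Its hadronic matrix element, relative to the local one, is $\int t\,\phi_p$.

The difference of the two operators involves only (b) and (c). On these states the second and third operators of Eq. (3) take the values $1$ and $w/2$. Their hadronic weights are therefore $\phi/(2\mu_P)$ and $-\eta\Phi_3/w$. Hence the form-factor term is

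$$
\int_0^1du\,t\,\phi_p+\frac\rho2\int_0^1\frac{du}u\,\phi\,K_m+\eta\int d\nu\,K_3, \tag{8}
$$

$$
K_m=\frac{uA_m}{m_s}-t(u),\qquad K_3=-A_3-\frac{t(\bar y)}{\bar y}-\frac{t(x)}{\bar x}. \tag{9}
$$

The same weights, applied to the tensor operator that defines $\phi_\sigma$, give

$$
(2u-1)\phi_p+\tfrac16\phi_\sigma'=\rho\,\phi+2\eta\int d\nu\,[\delta(u-\bar y)-\delta(u-x)] .
$$

The $\eta$, $\eta\lambda_3$, $\eta\omega_3$ and $\rho$ terms in Eqs. (3.25) and (3.26) of Ref. [8] satisfy this relation, which checks our signs and normalization.

At tree level $t=C_6+C_5/N$ and $K_m=K_3=0$. Emission of the gluon from $b$ or $\bar q_R$ is proportional to $\langle pp\rangle=0$. Emission from the partons of $P$, which Ref. [11] treats as a correction, is already contained in $f_P\mu_P$.

In subsections C to E all amplitudes are given in units of $\alpha_s/(4\pi N)$.

### C. Chromomagnetic operator

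In state (c) the $q\bar q$ current creates the field ${\cal A}=2g^2\bar e\,T^c/y$, with momentum $yp+r$. On the $b\to s$ line the color orderings $T^aT^c$ and $T^cT^a$ give $C_F/N$ and $C_X/N$. Emission from the antiquark gives $C_F/N$, and from the recoiling quark $C_X/N$.

In background Feynman gauge the field obeys

$$
D^2{\cal A}_\nu+2i[G_{\mu\nu},{\cal A}^\mu]=-g^2J_\nu . \tag{10}
$$

By Eq. (7), the first-order current is $-2r/\bar x$ from the antiquark and $2p$ from the recoiling quark. Including the color factors, the first-order field is

$$
\delta{\cal A}=\frac{2g^2}{N\bar x}\Big[\Big(C_X-\frac{Nw}{2y}\Big)p-\frac{C_F}{\bar x}\,r\Big],\qquad\text{with momentum } Q=\bar xp+r . \tag{11}
$$

It satisfies $Q\cdot\delta{\cal A}=-g^2/(2y)$, as $D\cdot{\cal A}=0$ requires.

For a field of outgoing momentum $K$, the linear part of $\sigma\cdot G$ is $-[\hat K,\hat{\cal A}]$. The two-gluon part is $[\hat e,\hat{\cal A}][T^a,T^c]$. State (a) gives $t=-2C_F$.

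State (c) receives contributions from $\delta{\cal A}$, from the two-gluon vertex, and from the second term of $\bar s_L$. In this order,

$$
A_3=\frac1{\bar x}\Big(C_F+C_X-\frac{Nw}{2y}\Big)+\frac N{2y}+\frac{2C_F}{\bar y}=2C_F\Big(\frac1{\bar x}+\frac1{\bar y}\Big). \tag{12}
$$

The collinear gluon alone does not couple to $\bar s_L\sigma\!\cdot\! G\,b_R$, because $\hat p\hat e=|p][p|$. In state (b) the $m_b$ part of $Q_{8g}$ gives $A_m=m_st/u$, and its $m_s$ part gives $2C_Fm_s/\bar u$. Thus

$$
K_3^{8g}=0,\qquad K_m^{8g}=2C_F\,u/\bar u . \tag{13}
$$

### D. Quark loops

A left-handed loop of flavor $f$ produces $4\bar s_L\hat{\cal J}b_L$, where ${\cal J}^\alpha$ is the color matrix of its induced current. Define

$$
B_f(v)=\int_0^1 d\xi\,\ln\Delta,\qquad G_f(v)=-4\int_0^1d\xi\,\xi\bar\xi\ln\Delta,\qquad \Delta=m_f^2-\xi\bar\xi v-i0 .
$$

Let $\langle h\rangle_{a,b}$ be the average of a function $h$ over $[a,b]$, and put $[h]=h(\bar x)-\langle h\rangle_{y,\bar x}$.

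The one-gluon vertex is $16\pi^2{\cal J}=-G_f(K^2)(K^2{\cal A}-K\,K\!\cdot\!{\cal A})$, up to a constant in $G_f$. It gives $t=-C_FG_f(\bar u)$ and $K_m=0$.

Of the two-gluon vertex [15] we need only $p\cdot{\cal J}$, for polarizations $e$ and $\bar e$. Let $\int_l=\int d^4l/(i\pi^2)$ and $D_i=l_i^2-m_f^2$, with $l_1=l$ and $l_3=l-Q$. For the ordering $T^aT^c$ we have $l_2=l-yp-r$, and the trace is

$$
[p|(\hat l_3+m_f)\hat e(\hat l_2+m_f)\hat{\bar e}(\hat l_1+m_f)|p\rangle=(l_p-1)\,l_\perp^2 .
$$

For $T^cT^a$ we have $l_2=l-wp$, and the trace is $(l_p-1)(D_2+l_\perp^2)$. We first combine the two denominators that differ by $wp$. This produces an average over $v\in[y,\bar x]$. With a Pauli–Villars regulator,

$$
\begin{aligned}
16\pi^2p\cdot{\cal J}^{ac}&=\int_l\frac{(l_p-1)l_\perp^2}{D_1D_2D_3}=\tfrac14\langle G_f\rangle_{y,\bar x},\\
16\pi^2p\cdot{\cal J}^{ca}&=\int_l\frac{(l_p-1)(D_2+l_\perp^2)}{D_1D_2D_3}=\tfrac12[B_f]-\tfrac14\langle G_f\rangle_{y,\bar x}.
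\end{aligned} \tag{14}
$$

Another gauge-invariant regulator can change this only by the local term $D^\mu G_{\mu\alpha}$, that is, by a constant in $G_f$.

Adding the terms from $\bar s_L$, from $\delta{\cal A}$ and from Eq. (14), we obtain

$$
A_3=\frac{C_FG_f(y)}{\bar y}+G_f(\bar x)\Big(\frac{C_F}{\bar x}-\frac N{4y}\Big)+\frac1y\Big(\frac N4\langle G_f\rangle_{y,\bar x}+C_X[B_f]\Big). \tag{15}
$$

Equation (9) then gives $K_3=L_f/y$, with $L_f$ defined below. The constant in $G_f$ drops out. A right-handed loop interchanges the two orderings in Eq. (14) and reverses their signs, giving $R_f/y$. Here

$$
L_f=\frac N4[G_f]-C_X[B_f],\qquad R_f=\frac N4[G_f]+C_F[B_f]. \tag{16}
$$

If the loop current is a color singlet, $K_3=\mp[B_f]/(2y)$ for left- and right-handed loops respectively.

The operators $Q_{5,6}$ have one more contraction, along the open $b$ line. Besides the dipole term in $C_{8g}^{eff}$, it gives $-8\,\bar s_L\langle\bar b_Rb_L\rangle b_R$. Its tadpole is a flavor-changing mass term and does not contribute. Expanding $\langle\bar b_Rb_L\rangle=-i\,{\rm tr}\,P_L\big[(i\hat D)^2-1\big]^{-1}$ to second order gives, for either ordering,

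$$
16\pi^2\langle\bar b_Rb_L\rangle=\int_l\Big[\frac{2l_\perp^2+w}{D_1D_2D_3}+\frac1{D_1D_3}\Big]=I(\bar x)-I(y)-[B_b],
$$

where $I(v)=-2\arcsin^2(\sqrt v/2)$. The sum of all contractions is

$$
\begin{aligned}
yK^P_j={}&C_1L_j-\tfrac12C_2[B_j]+C_3(L_s+L_b)-\tfrac12C_4\big([B_s]+[B_b]\big)\\
&+\sum_f\Big\{C_4L_f+C_6R_f+\tfrac12(C_5-C_3)[B_f]\Big\}+2(c_++c_-)\big\{I(\bar x)-I(y)-[B_b]\big\}.
\end{aligned} \tag{17}
$$

The sum runs over five flavors, with $u,d,s$ massless in the loops.

### E. Vertex corrections

Only $Q_5$ and $Q_6$ contribute. Corrections within one current rebuild $F$ and $\mu_P$, or vanish by color or by $\langle pp\rangle=0$. There remains the exchange of a gluon of momentum $l$ between the two currents.

We use the squared Dirac equation [16]. An outgoing gluon $(K,\epsilon)$ then multiplies a massless line of momentum $k'$ by $-\{(2k'+K)\cdot\epsilon-\frac12[\hat K,\hat\epsilon]\}/(k'+K)^2$. In this form a term linear in $m_s$ can enter only through the external spinor.

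With $D_q=(r+l)^2$ and $D_b=(p+r-l)^2-1$, the heavy side is the conserved current

$$
H\cdot\epsilon=-\frac{[r|\{(2r+l)\cdot\epsilon-\frac12[\hat l,\hat\epsilon]\}|p]}{D_q}-\frac{[r|\{(2p+2r-l)\cdot\epsilon-\frac12[\hat l,\hat\epsilon]\}|p]}{D_b}.
$$

On the side of $P$ there is a convection term and a spin term $\Gamma^\mu_{\lambda_1\lambda_2}=\frac12\langle\lambda_1|[\hat l,\gamma^\mu]|\lambda_2\rangle$. The denominator is $D(u)=(l-up)^2$. The contractions are

$$
\begin{aligned}
2p\cdot H&=-2(1+l_p)/D_q-2/D_b,\\
\Gamma_{pp}\cdot H&=2l_{\bar e}(1+l_p)(1/D_q+1/D_b),\\
\Gamma_{rp}\cdot H&=(l_r+l_rl_p+l_\perp^2)/D_q+(l_r-l_p+l_rl_p+l_\perp^2)/D_b .
\end{aligned} \tag{18}
$$

Combine $l^2=D(0)$ and the other $D$'s into $D(U)$, and give the heavy denominator the Feynman parameter $\beta$. Completing the square yields

$$
\begin{aligned}
D_q:&\quad \Delta_q=-\beta\bar\beta U-i0,& l_p&\to-\beta,& l_r&\to\bar\beta U,\\
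D_b:&\quad \Delta_b=\beta(\beta+\bar\beta U),& l_p&\to\beta,& l_r&\to\beta+\bar\beta U .
\end{aligned}
$$

Collinear poles $R/\beta$ and $-R/\beta$ cancel between the two terms. In dimensional regularization they leave $-i\pi R$.

The only ultraviolet term, $l_rl_p+l_\perp^2$, averages to zero in four dimensions. Its evanescent remainder is a constant times the tree operator, and so does not enter Eq. (9).

Put $\ell(u)=\ln u/\bar u$ and $J_n=\int_0^1d\beta\,\bar\beta^n/(\beta+\bar\beta U)$. Then $J_0=-\ell(U)$, $J_1=(J_0-1)/\bar U$ and $J_2=(J_1-\frac12)/\bar U$. We find

$$
\begin{aligned}
-\int_l\frac{2p\cdot H}{D(a)D(b)}&=\Big\langle\frac{2(J_0-1-i\pi)}U\Big\rangle_{a,b}=\langle Z'\rangle_{a,b},\\
\sigma(u)\equiv-\int_l\frac{\Gamma_{rp}\cdot H}{l^2D(u)}&=\langle1+i\pi-J_1\rangle_{0,u}=1+i\pi+\ell(u),\\
\tau(u)\equiv-\int_l\frac{l_e\,\Gamma_{pp}\cdot H}{l^2D(u)^2}&=-\frac2{u^2}\int_0^udU\,[(2U-1)J_2+i\pi]=Z'(u)+\ell'(u),
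\end{aligned} \tag{19}
$$

where $Z(u)=-\ln^2u-2{\rm Li}_2(\bar u)-2(1+i\pi)\ln u$.

The two-particle amplitude has the color factor $C_FC_5$. Its convection part is $\langle\lambda_1\lambda_2\rangle[Z(u)-Z(\bar u)]$, the soft divergence $Z(0)$ having cancelled. Its spin part is $\sigma(u)+\sigma(\bar u)$ for the spinors $(r,p)$ or $(p,r)$, and $k[\tau(u)-\tau(\bar u)]$ for $(p,p)$. Inserting Eq. (6) gives $t=C_FC_5h(u)$, with

$$
\begin{aligned}
h(u)&=Z(u)+(u-\bar u)\sigma(u)-u\bar u\,\tau(u)-(u\leftrightarrow\bar u)\\
&=2{\rm Li}_2(u)-\ln^2u-(1+2\pi i)\ln u-(u\leftrightarrow\bar u).
\end{aligned} \tag{20}
$$

This is the known kernel [4], which checks all three integrals. State (b) gives $K_m=C_FC_5k_m$, with

$$
\begin{aligned}
k_m(u)&=u\bar u[\tau(u)-\tau(\bar u)]-2u[\sigma(u)+\sigma(\bar u)]\\
&=-2(1+i\pi)-\frac{1+\bar u}{\bar u}\ln u-\frac{\bar u}u\ln\bar u .
\end{aligned} \tag{21}
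$$

For state (c), first let the exchanged gluon end on the $s$ quark. There are four groups of terms.

*1. The corrections to $\bar s_L$ and $q_R$ in Eq. (7).* These are two-particle amplitudes at $u=\bar y$ and $u=x$. Their convection parts cancel against the subtraction in Eq. (9). They leave in $K_3$

$$
C_FC_5\big[x\tau(x)+y\tau(\bar y)+2\ell(x)-2\ell(\bar y)\big].
$$

In the other three groups both spinors are $|p\rangle$, so only $\Gamma_{pp}$ survives.

*2. The collinear gluon on the internal $s$ line.* This supplies a factor $l_e/D(\bar y)$, so that $A_3=C_XC_5\langle\tau\rangle_{x,\bar y}$.

*3. The collinear gluon on the exchanged gluon or on its spin vertex.* By Eq. (10), a field $\epsilon$ acquires the correction

$$
-\big[l_e\,\epsilon+2w(p\cdot\epsilon\;e-e\cdot\epsilon\;p)\big]/D(w).
$$

The vertex term is $\frac12\langle p|[\hat e,\hat\epsilon]|p\rangle=2p\cdot\epsilon$. Using $\Gamma_{pp}\cdot e=-l_p$ and $\Gamma_{pp}\cdot p=0$, their sum is

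$$
A_3=-\frac N2C_5\int_l\frac{2l^2\,p\cdot H-l_e\,\Gamma_{pp}\cdot H}{l^2D(w)D(\bar y)}=-\frac N2C_5\,\langle\ell'\rangle_{w,\bar y}. \tag{22}
$$

*4. The collinear gluon on the heavy side.* Let $D_q'$ and $D_b'$ be $D_q$ and $D_b$ with $l\to l+wp$. Contracted with $\Gamma_{pp}$, the two cyclic color orderings give

$$
\begin{aligned}
H_1&=\frac{2l_p(1+l_p)}{D_q'}+\frac{2l_p}{D_b'}+\frac{2l_\perp^2(1+l_p)+2wl_p^2}{D_bD_b'},\\
H_2&=-\frac{2l_\perp^2(1+l_p)}{D_qD_q'}+\frac{2l_p^2}{D_b}.
\end{aligned} \tag{23}
$$

In $H_1$, the first term comes from the correction to $\bar q_R$ and the two-gluon vertex on that line. The second comes from the two-gluon vertex on the $b$ line, and the third from the $b$ propagator. In $H_2$, the first term comes from the $q$ propagator. The second comes from the correction to $\bar q_R$ when the exchanged gluon leaves the $b$ quark.

The contribution to $K_3$ is $c_-X_1(x)+c_+X_2(x)$, where $X_i(x)=\int_lH_i/[l^2D(x)]$. Each of these integrals is finite:

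$$
\begin{aligned}
X_1&=\langle-1/U-2J_1\rangle_{w,x+w}+\langle\!\langle4J_1-2J_2-2w(J_0-J_1)'\rangle\!\rangle,\\
X_2&=\langle\!\langle1/U\rangle\!\rangle-2\langle J_1-J_2\rangle_{0,x}.
\end{aligned} \tag{24}
$$

The double bracket averages $U=u_1+u_2$ over $u_1\in[0,x]$ and $u_2\in[0,w]$. With $\delta[f]=[f(x+w)-f(x)-f(w)+f(0)]/(xw)$, we obtain

$$
\begin{aligned}
X_1(x)&=2\ell(x)-\frac1x\ln\frac{x+w}w+\delta\big[(2w-4){\rm Li}_2(\bar U)+U\ell(U)+3U\ln U\big],\\
X_2(x)&=\delta[U\ln U]-\frac{x\ln x}{\bar x^2}-\frac1{\bar x}.
\end{aligned} \tag{25}
$$

If the exchanged gluon ends on the antiquark, $x$ and $y$ are interchanged. Groups 1 to 3 then change sign, and group 4 interchanges $c_+$ and $c_-$. Altogether,

$$
K^V=C_5[\Omega(x,y)-\Omega(y,x)]+c_+[X_2(x)+X_1(y)]+c_-[X_1(x)+X_2(y)], \tag{26}
$$

$$
\Omega(x,y)=C_F\big[x\tau(x)+y\tau(\bar y)+2\ell(x)-2\ell(\bar y)\big]-C_X\langle\tau\rangle_{x,\bar y}+\frac N2\langle\ell'\rangle_{w,\bar y}. \tag{27}
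$$

A constant background field is a pure gauge, so the integrand of $K^V$ must vanish when $w\to0$ at fixed $U$. It does: in this limit the integrands obey $X_2=-X_1$ and $\Omega=\frac N2X_1$. This checks the relative signs and color factors of the four groups.

### F. Spectator scattering

Let $z$ be the momentum fraction of the quark in $P'$. Let the spectator have soft momentum $l$ and spinor $[\chi|$. The spin wave function of the $B$ meson gives

$$
b_L\,[\chi|\;\propto\;|p][r|-|r][p| . \tag{28}
$$

Two configurations are enhanced by an inverse soft momentum.

In the first, the spectator absorbs a gluon directly. The first term of Eq. (28) then gives a pure gauge field, which decouples from $P$. The second term gives a field proportional to $e/(\bar z\,l_r)$, with momentum $\bar zr$.

Attached to the recoiling quark, this field gives the factor $[pr]=-1$ and generates the hard-scattering part of $F$. That part is $\int dz\,\zeta_J(z)$, with [17]

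$$
\zeta_J(z)=\frac{\pi\alpha_sC_F}N\,\frac{f_Bf_{P'}}{m_B\lambda_B}\,\frac{\phi_{P'}(z)}{\bar z}, \tag{29}
$$

where $1/\lambda_B$ is the inverse moment of the $B$-meson distribution amplitude. We use Eq. (29) as the normalization.

When the field is attached to $P$ instead, the heavy current is $[rr]=0$ for states (a) and (b). For state (c) it is nonzero if the collinear gluon is emitted by the recoiling quark (factor $-1/z$) or by the $b$ quark (factor $+1$). The exchanged gluon gives $-1/x$ on the $s$ quark and $-1/y$ on the antiquark.

In the second configuration, the spectator first emits the gluon of $P$. This mechanism is known from annihilation amplitudes [18]. The spectator spinor becomes $[\chi|\hat e\hat p/l_p$, which selects the first term of Eq. (28). The exchanged field is then $-e/(w\bar z\,l_p)$, with momentum $wp+\bar zr$.

The average of $1/l_p$ gives $1/\lambda_B$ again, so this field carries a relative factor $-1/w$. It gives $-1/\bar y$ on the $s$ quark and $-1/\bar x$ on the antiquark.

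The color factor is $c_+/(NC_F)$ for the pairs of attachments ($s$, recoiling quark), (antiquark, $b$) and (antiquark, spectator). It is $c_-/(NC_F)$ for the other three. The spectator term of $a_6$ is therefore

$$
\frac\eta F\int_0^1 dz\,\zeta_J(z)\int d\nu\,\frac{c_+\kappa(x,y)+c_-\kappa(y,x)}{NC_F},\qquad \kappa(x,y)=\frac1{xz}-\frac1y+\frac1{w\bar x}. \tag{30}
$$

### G. Result

With the scheme-dependent constants of Ref. [4], and $g_f=\frac43\ln\frac{m_b}\mu+\frac23-G_f(\bar u)$, the two-particle kernel is

$$
\begin{aligned}
t^j(u)=C_6+\frac{C_5}N+\frac{\alpha_sC_F}{4\pi N}\Big\{&C_5[h(u)-6]-2C_{8g}^{eff}+C_1g_j+C_3(g_s+g_b)\\
&+(C_4+C_6)\sum_f\big(g_f-\tfrac23\big)\Big\}.
\end{aligned} \tag{31}
$$

Collecting Eqs. (8), (13), (17), (21), (26) and (30), we arrive at

$$
\boxed{\begin{aligned}
a_6^j={}&\int_0^1du\,t^j(u)\phi_p(u)+\eta\,\frac{\alpha_s}{4\pi N}\int d\nu\,\big(K^P_j+K^V\big)\\
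&+\rho\,\frac{\alpha_sC_F}{4\pi N}\int_0^1du\,\phi(u)\Big[\frac{C_{8g}^{eff}}{\bar u}+\frac{C_5k_m(u)}{2u}\Big]\\
&+\eta\,\frac{\pi\alpha_s}{N^2}\frac{f_Bf_{P'}}{m_B\lambda_BF}\int_0^1dz\,\frac{\phi_{P'}(z)}{\bar z}\int d\nu\,\big[c_+\kappa(x,y)+c_-\kappa(y,x)\big].
\end{aligned}} \tag{32}
$$

For $\eta=\rho=0$ this reduces to the result of Refs. [3,4]. The new kernels do not depend on $\mu$, so the scale dependence cancels as it does there.

All convolutions converge for the standard endpoint behavior $\Phi_3=O(xyw^2)$ and $\phi,\phi_{P'}=O(u\bar u)$, with $\phi_p$ at most logarithmic. Indeed, Eqs. (17) and (25)–(27) show that $K^P_j$ and $K^V$ are bounded by a constant times $[1+\ln^2(xyw)]/(xyw)$. The same holds for $z\kappa$. The density of $d\nu$ is $O(xyw)$, and $t^j$ and $k_m$ have only logarithmic singularities. No symmetry under $x\leftrightarrow y$ is needed.

## IV. BRANCHING RATIOS AND CP ASYMMETRIES

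Branching ratios of penguin-dominated modes are governed by $\alpha^c$, where $\alpha^j=a_4^j+r_\chi a_6^j$ up to annihilation terms. In a mode without a tree amplitude, to first order in $V_u/V_c$,

$$
{\cal A}_{CP}=\frac{\Gamma(\bar B)-\Gamma(B)}{\Gamma(\bar B)+\Gamma(B)}=-2\,{\rm Im}\frac{V_u}{V_c}\;{\rm Im}\frac{\alpha^u-\alpha^c}{\alpha^c}. \tag{33}
$$

Only the $C_1$ and $C_2$ terms of Eq. (32) contribute to $a_6^u-a_6^c$. Their correction to the WW value is a single integral,

$$
\delta a_6^j=\frac{\alpha_s}{4\pi N}\int_0^1dv\Big\{-C_1C_FG_j\,[\phi_p(\bar v)-1]+\eta\,\psi\Big(\frac{NC_1}4G_j-\Big(C_XC_1+\frac{C_2}2\Big)B_j\Big)\Big\}, \tag{34}
$$

where $\psi(v)=\int d\nu\,y^{-1}[\delta(v-\bar x)-\theta(y<v<\bar x)/w]$. For Eq. (5),

$$
\psi=15v\bar v\big[12(2v-1)+2\lambda_3(17v-15v^2-4)+\omega_3(35v^2-29v+4)\big].
$$

For a massless loop, $B=\ln v$ and $G=-\frac23\ln v$, up to constants that drop out. For a loop of mass $m$, put $\beta_m=\sqrt{1-4m^2/v}$ and $\Lambda=\ln\frac{1+\beta_m}{1-\beta_m}-i\pi$. Then $B=\beta_m\Lambda-2$ and $G=-\frac23(1+2m^2/v)B$, again up to constants.

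The moments follow from $d\Lambda/dv=1/(v\beta_m)$:

$$
\begin{gathered}
\int_0^1v^nB\,dv=M_n-4m^2M_{n-1}-\frac2{n+1},\qquad \int_0^1\frac{B}v\,dv=M_{-1}-2\beta_m\Lambda+4,\\
M_{-1}=\tfrac12\Lambda^2,\qquad (n+1)M_n=\beta_m\Lambda-\frac1{n+1}+(4n+2)m^2M_{n-1}.
\end{gathered}
$$

On the right-hand sides $\beta_m$ and $\Lambda$ are taken at $v=1$. For $m_c^2/m_b^2=0.09$ they equal $0.8$ and $\ln9-i\pi$. The resulting coefficients are listed in Table I.

**Table I.** The terms of Eq. (34) proportional to $\eta$, in units of $\eta\,\alpha_s/(12\pi)$, for $N=3$.

| Term of $\Phi_3$ | $u$ loop, $C_1$ | $u$ loop, $C_2$ | $c$ loop, $C_1$ | $c$ loop, $C_2$ |
|---|---|---|---|---|
| $1$ | $-125/18$ | $-15/4$ | $5.48+7.27i$ | $-0.27+5.94i$ |
| $\lambda_3$ | $-38/27$ | $-1$ | $1.15+0.16i$ | $0.74+1.21i$ |
| $\omega_3$ | $-1/5$ | $-1/2$ | $-1.00+1.07i$ | $-0.98+1.23i$ |

For illustration we take $C_1=1.08$, $C_2=-0.19$, $c_++c_-=-0.03$ and $\alpha_s=0.22$. For the pion we use $\eta=0.01$ and $\omega_3=-1.1$, which are typical sum-rule values [8], with $\lambda_3=\rho=0$. We note the following features.

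(i) The up and charm loops shift in opposite directions: $\delta a_6^u\simeq-3.9\times10^{-4}$ and $\delta a_6^c\simeq(4.1+3.3i)\times10^{-4}$. Each is about 1% of $|a_6|\simeq0.05$.

(ii) Their difference is affected more strongly:

$$
a_6^u-a_6^c=\frac{\alpha_s}{12\pi}\big[\,0.54-1.47i-\eta\,(13.6+5.7i)\big]. \tag{35}
$$

The correction is about 9% of the WW value in modulus. It moves the phase from $-70^\circ$ to $-75^\circ$.

(iii) The chromomagnetic term does not depend on the twist-3 amplitudes at all. Its only correction is the factor $1-\frac\rho2\int du\,\phi/\bar u$ multiplying $-2C_{8g}^{eff}$.

(iv) For symmetric $\Phi_3$ the function $\Omega$ drops out and the vertex correction is real. For asymptotic $\Phi_3$, the six terms of Eq. (23) give, in order,

$$
\int d\nu\,K^V=360\,(c_++c_-)\Big(-\frac1{48}-\frac1{72}+\frac5{216}+\frac5{1728}+\frac1{24}-\frac5{864}\Big)=\frac{235}{24}(c_++c_-).
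$$

This is about twenty times smaller than the entries of the first row of Table I multiplied by $C_1$.

(v) For asymptotic amplitudes, the integrals in the last line of Eq. (32) equal $135(c_++c_-)$. With $f_Bf_{P'}/(m_B\lambda_BF)=0.05$ and $\alpha_s=0.35$ at the hard-collinear scale, the spectator term is about $-2.5\times10^{-4}$. It is comparable to the loop corrections.

## V. CONCLUDING REMARKS

Equation (32) removes the WW approximation from the order $\alpha_s$ scalar penguin amplitude. Once the three-particle state and the strange quark mass are treated together with the transverse momentum, the kernels are finite for arbitrary twist-3 distribution amplitudes. No endpoint cutoff is required.

With present estimates of $f_{3P}$, the approximation is accurate to about one percent for $a_6$ and about ten percent for $a_6^u-a_6^c$. The omitted gluon state therefore cannot supply a large penguin amplitude or a large strong phase at this order. The result does not establish factorization at higher orders. Two-loop corrections, annihilation and soft-gluon effects remain the larger uncertainties in the branching ratios and $CP$ asymmetries.

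## REFERENCES

[1] D. Du, D. Yang and G. Zhu, *Non-leptonic charmless 2-body B-decays in the perturbative QCD approach*, hep-ph/9901218.

[2] Flavour Lattice Averaging Group, arXiv:2411.04268.

[3] M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Phys. Rev. Lett. **83**, 1914 (1999); Nucl. Phys. B **606**, 245 (2001).

[4] M. Beneke and M. Neubert, Nucl. Phys. B **675**, 333 (2003).

[5] M. Beneke and S. Jäger, hep-ph/0610322.

[6] G. Bell, M. Beneke, T. Huber and X.-Q. Li, arXiv:2002.03262.

[7] V. M. Braun and I. E. Filyanov, Z. Phys. C **48**, 239 (1990).

[8] P. Ball, V. M. Braun and A. Lenz, JHEP **05**, 004 (2006), hep-ph/0603063.

[9] D. Du, D. Yang and G. Zhu, hep-ph/0102077.

[10] A. Jain, I. Z. Rothstein and I. W. Stewart, arXiv:0706.3399.

[11] T.-W. Yeh, arXiv:0802.1855; see also arXiv:0712.2292.

[12] S. Meiser, D. van Dyk and J. Virto, arXiv:2411.09458.

[13] A. Khodjamirian, T. Mannel and B. Melić, Phys. Lett. B **571**, 75 (2003).

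[14] R. K. Ellis, W. Furmanski and R. Petronzio, Nucl. Phys. B **212**, 29 (1983); I. I. Balitsky and V. M. Braun, Nucl. Phys. B **311**, 541 (1989); J.-W. Qiu, Phys. Rev. D **42**, 30 (1990).

[15] H. Simma and D. Wyler, Nucl. Phys. B **344**, 283 (1990).

[16] A. G. Morgan, Phys. Lett. B **351**, 249 (1995).

[17] C. W. Bauer, D. Pirjol, I. Z. Rothstein and I. W. Stewart, hep-ph/0401188.

[18] C. M. Arnesen, I. Z. Rothstein and I. W. Stewart, Phys. Lett. B **647**, 405 (2007).
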